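\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
\Large\textbf{Strange Non-Chaotic Attractors Are Unpredictable\\ Along Every Sequence of Returns}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{Abstract}\end{center}

\noindent We prove that every strange non-chaotic attractor of a quasiperiodically forced map or flow, with negative fibre exponents and fibres of any dimension, is Poincar\'e chaotic. Moreover, almost every trajectory is unpredictable along \emph{every} sequence of its return times, with a sharp geometric lower bound on the separation. In particular, no such attractor is uniformly rigid. For maps we find the best unpredictability constant exactly, and we show that along suitable returns a trajectory reads every binary word.

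\medskip
\noindent\textbf{Keywords:} Strange non-chaotic attractors; Unpredictable trajectories; Poincar\'e chaos; Sequential test; Uniform rigidity

\section{Introduction and Preliminaries}

A strange non-chaotic attractor (SNCA) of a quasiperiodically forced system contracts the fibres on average, yet is not made of continuous invariant tori. The classical examples are due to Herman \cite{Herman} and Grebogi et al.\ \cite{GOPY}; see also \cite{Keller}. Sensitivity to the forcing phase was observed numerically in \cite{PF}. Glendinning, J\"ager and Keller \cite{GJK} used a dichotomy of Glasner and Weiss \cite{GW} to prove sensitive dependence for pinched attractors, for classes of forced interval and circle maps, and for the planar example of \cite{GOPY}.

Poincar\'e chaos was introduced in \cite{AF}. It asks for one unpredictable trajectory, which returns to its starting point at times $t_n$ but later separates from each of its shifts by $t_n$. Its relation to sensitivity is studied in \cite{AF,Miller}. The sequential test \cite{Seq} looks for such behavior by first choosing the returns and then searching for the separations. In paper \cite{AFT} the test was run on two systems, as numerical evidence that SNCAs are Poincar\'e chaotic.

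The present study proves a stronger statement for all SNCAs. The distinction that matters is between \emph{some} and \emph{every} sequence of returns. Sensitivity supplies some sequence along which separation occurs, and this much can be assembled from \cite{GW,SS}. It says nothing about returns chosen in advance, as they are in the test. Indeed, a sensitive minimal system can be uniformly rigid, meaning that a sequence of its iterates tends uniformly to the identity \cite{GM}. Along such a sequence nothing separates. Our main result excludes this for every SNCA, with no arithmetic condition on the frequencies, and with no assumption of invertibility, monotonicity or pinching.

Let $F^t$ be a continuous semi-flow on a metric space, where $t$ ranges over the non-negative integers or the non-negative reals. A \emph{return sequence} of a point $z$ is a sequence $t_n\to\infty$ with $F^{t_n}z\to z$. If $z$ has one, put
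\[
\sep(z,t)=\limsup_{s\to\infty}d(F^{t+s}z,F^sz),
\]
\[
\eps^+(z)=\sup_{\{t_n\}}\liminf_{n\to\infty}\sep(z,t_n),\qquad
\eps^-(z)=\inf_{\{t_n\}}\liminf_{n\to\infty}\sep(z,t_n),
\]
where $\{t_n\}$ runs over the return sequences of $z$.

\begin{definition}[\cite{AF}]
The point $z$ is unpredictable, with constant $\eps_0>0$, if there are a return sequence $\{t_n\}$ and a sequence $s_n\to\infty$ such that $d(F^{t_n+s_n}z,F^{s_n}z)\ge\eps_0$ for all $n$.
\end{definition}

Each $F^{s_n}z$ is a limit point of the trajectory of $z$. Hence $z$ is unpredictable exactly when $\eps^+(z)>0$, and $\eps^+(z)$ is the supremum of its constants.

\begin{definition}
The point $z$ is totally unpredictable if $\eps^-(z)>0$.
\end{definition}

We consider skew products
\begin{equation}\label{skew}
F^t(\theta,x)=(\theta+t\omega,\,f^t_\theta(x)),\qquad \theta\in\T^q=\R^q/\mathbb Z^q,\quad x\in E,
\end{equation}
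where $E$ is a Banach space. The metric $d$ is the maximum of the distances in $\T^q$ and in $E$. The following conditions are assumed.

\begin{itemize}
\item[(C1)] In discrete time, $q\ge1$ and $1,\omega_1,\dots,\omega_q$ are rationally independent. In continuous time, $q\ge2$ and $\omega_1,\dots,\omega_q$ are rationally independent.
\item[(C2)] $\mu$ is an ergodic invariant probability measure with compact support $K$. Each $f^t_\theta(x)$ is defined and differentiable in $x$ near $K$, and $Df^t_\theta(x)$ is continuous in $(\theta,x)$.
\item[(C3)] $\int\log\|Df^t_\theta(x)\|\,d\mu<0$ for all large $t$.
\end{itemize}

For maps and ordinary differential equations, (C3) says that the largest fibre Lyapunov exponent is negative. Write $K_\theta=\{x:(\theta,x)\in K\}$.

\begin{definition}\label{def:snca}
The set $K$ is regular if, over a neighborhood of each $\theta$, it is a finite union of disjoint graphs of continuous functions. Otherwise $K$ is an SNCA.
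\end{definition}

This includes the usual notion \cite{GJK}, in which $\mu$ lives on an invariant graph that is not almost everywhere equal to a continuous one; see the remark after Lemma \ref{lem:regular}.

Section \ref{s2} contains the main theorem, for both kinds of time. Section \ref{s3} determines $\eps^+$ and constructs independent returns. Section \ref{s4} treats the discrete system tested in \cite{AFT}. Section \ref{s5} discusses the sequential test and the limits of the results, and Section \ref{s6} concludes.

\section{Continuous-time and Discrete-time SNCAs with Totally Unpredictable Trajectories}\label{s2}

Every invariant measure projects to Lebesgue measure on $\T^q$. Write $\mu=\int\mu_\theta\,d\theta$. Since the translation is invertible and $F^tK=K$, for each $t$ we have
\begin{equation}\label{equiv}
(f^t_\theta)_*\mu_\theta=\mu_{\theta+t\omega}\ \text{ for a.e. }\theta,\qquad
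f^t_\theta(K_\theta)=K_{\theta+t\omega}\neq\emptyset\ \text{ for all }\theta .
\end{equation}
Let $\Phi(\theta)$ be the support of $\mu_\theta$. The part of the fibre that it attracts is
\[
W_\theta=\{x\in K_\theta:\ \|f^t_\theta(x)-f^t_\theta(y)\|\to0\text{ as }t\to\infty\text{ for some }y\in\Phi(\theta)\}.
\]
Define
\[
\rho(\theta)=\dist\big(\Phi(\theta),K_\theta\setminus W_\theta\big),\qquad
\rho=\operatorname*{ess\,sup}_\theta\rho(\theta),\qquad
\Delta(t)=\max_{(\theta,x)\in K}\|f^t_\theta(x)-x\|.
\]

\begin{theorem}\label{main}
Assume (C1)--(C3). If $K$ is regular, it contains no unpredictable point. If $K$ is an SNCA, then $0<\rho<\infty$ and the following hold.
\begin{itemize}
\item[(a)] $\liminf_n\Delta(t_n)\ge\rho$ whenever $t_n\to\infty$ and $t_n\omega\to0$ in $\T^q$.
\item[(b)] Every $z\in K$ with a dense trajectory in $K$, and so $\mu$-almost every $z$, is totally unpredictable, with $\eps^-(z)\ge\rho$.
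\item[(c)] There is $\eps_0>0$ such that $\sep(z,t)\ge\eps_0$ for all $t\ge1$ and all $z$ whose limit set contains $K$.
\end{itemize}
There are SNCAs with $\eps^-(z)=\eps^+(z)=\rho$ for all $z$ as in (b).
\end{theorem}

In continuous time, the time-$\tau$ map of an ergodic semi-flow is ergodic for all but countably many $\tau$. We rescale time so that $F=F^1$ is ergodic. Then $F$ satisfies the discrete-time conditions and has the same $K$, $\Phi$, $W_\theta$ and $\rho$. The next three lemmas refer to this map. The first two are versions of known facts, due to Le Jan \cite{LeJan} for finite fibres and to Sturman and Stark \cite{SS} for uniform contraction. We prove them in the generality needed.

\begin{lemma}\label{lem:stable}
There is a measurable function $r>0$ such that $\diam f^n_\theta(B(x,r(z)))\to0$ for $\mu$-a.e.\ $z=(\theta,x)$. Moreover, there is an integer $m$ such that almost every $\mu_\theta$ is equidistributed on $m$ points.
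\end{lemma}

\begin{proof}
Choose an integer $N$ and $\eta>0$ such that $g=\log(\|Df^N\|+\eta)$ has $\int g\,d\mu<0$. By compactness there are $r_0>0$ and $\Lambda\ge1$ such that, for $(\theta,x)\in K$ and $\|x'-x\|<r_0$,
\[
\|Df^N_\theta(x')\|\le e^{g(\theta,x)},\qquad \|Df^j_\theta(x')\|\le\Lambda\quad(0\le j\le N).
\]
For a.e.\ $z$, the Birkhoff averages of $g$ under $F^N$ converge at $z,\dots,F^{N-1}z$, and the mean of these $N$ limits is $\int g\,d\mu$. Let $j$ be the first index with a negative limit. Then $P_k=\exp\sum_{i<k}g(F^{j+iN}z)$ tends to $0$. Put $r(z)=r_0/(\Lambda\max_{k\ge0}P_k)$. By induction and the mean value inequality, $f_\theta^{j+kN}$ maps $B(x,r(z))$ into the ball of radius $P_k\Lambda r(z)\le r_0$ about $f_\theta^{j+kN}(x)$. The intermediate iterates expand by at most $\Lambda$. This proves the first claim.

The measure $\int\mu_\theta\times\mu_\theta\,d\theta$ on pairs is invariant. It gives positive mass to asymptotic pairs, because $\mu_\theta(B(x,r(z)))>0$ for a.e.\ $z$. By Poincar\'e recurrence, almost every asymptotic pair lies on the diagonal. So $w(\theta,x)=\mu_\theta(\{x\})$ has positive integral. By \eqref{equiv}, $w\circ F\ge w$ a.e. Hence $w$ is a.e.\ a positive constant, which must have the form $1/m$.
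\end{proof}

\begin{lemma}\label{lem:regular}
The set $K$ is regular if and only if $\mu$ is the only $F$-invariant probability measure on $K$. In that case the family $\{F^t|_K\}$ is equicontinuous.
\end{lemma}

\begin{proof}
A regular $K$ is a finite covering of $\T^q$. By compactness, two of its points are close precisely when they are the ends of a lift of a short segment. The map $F^t$ sends such a lift to a lift of the translated segment. This gives equicontinuity. The $\mu$-generic points are dense, so every point is $\mu$-generic and $\mu$ is unique.

Conversely, let $\mu$ be unique and put $c=\int g\,d\mu<0$. Birkhoff averages converge uniformly, so for large $k$ we have $\sum_{i<kN}g(F^iz)\le kNc/2$ on $K$. For each $z$ some $j<N$ then satisfies $\sum_{i<k}g(F^{j+iN}z)\le kc/2$. Thus $\|Df^{(k+1)N}\|\le\Lambda^2e^{kc/2}$ on $K$. It follows that there are $M$ and $r_1>0$ such that
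\[
\|f^M_\theta(x)-f^M_\theta(x')\|\le\tfrac12\|x-x'\|\qquad(x,x'\in K_\theta,\ \|x-x'\|<r_1).
\]

Let $n(\theta)$ be the least number of sets of diameter less than $r_1$ that cover $K_\theta$. This function is upper semicontinuous, so it takes its minimum $n_0$ on an open set. For every $\theta$ there are arbitrarily large $k$ with $n(\theta-kM\omega)=n_0$. By \eqref{equiv}, $K_\theta$ is then covered by $n_0$ sets of diameter less than $2^{-k}r_1$. Therefore
\[
\#K_\theta\le n_0\le n(\theta)\le\#K_\theta .
\]
So every fibre has exactly $n_0$ points, at mutual distances at least $r_1$. For $\theta'$ near $\theta$, the set $K_{\theta'}$ lies in small balls about the points of $K_\theta$. Each ball contains at most one of its points, hence exactly one. Thus $K$ is regular.
\end{proof}

If $K$ is regular, \eqref{equiv} shows that the uniform distribution on its fibres is invariant, so it equals $\mu$. When $m=1$, regularity therefore means that $\mu$ lives on a continuous graph.

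\begin{lemma}\label{lem:basin}
Let $K$ be an SNCA. For almost every $\theta$:
\begin{itemize}
\item[(i)] $W_\theta\ne K_\theta$ and $\rho(\theta)>0$;
\item[(ii)] if $W_\theta$ is closed, then $W_\theta=\Phi(\theta)$.
\end{itemize}
\end{lemma}

\begin{proof}
We work on an invariant Borel set of phases of full measure, on which $\Phi$ is an $m$-valued Borel function and $f_\theta\Phi(\theta)=\Phi(\theta+\omega)$. The set $\{(\theta,x):x\in W_\theta\}$ is Borel. Projections of Borel sets are Lebesgue measurable, so $\rho(\cdot)$ and
\[
a(\theta)=\sup_{x\in W_\theta}\dist(x,\Phi(\theta))
\]
are measurable. Also $f_\theta(W_\theta)=W_{\theta+\omega}$, by \eqref{equiv}.

(i) By Lemma \ref{lem:regular}, $K$ carries an ergodic measure $\nu\neq\mu$. Almost every fibre contains a $\nu$-generic point, while all points of $W_\theta$ are $\mu$-generic for a.e.\ $\theta$. So $W_\theta\ne K_\theta$. Lemma \ref{lem:stable} gives $\rho(\theta)>0$.

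(ii) By recurrence, for a.e.\ $\theta$ and all $y\in\Phi(\theta)$ we have $\limsup_n r(F^n(\theta,y))>0$. An orbit asymptotic to that of $y$ therefore enters one of the open balls of Lemma \ref{lem:stable}. So each $x\in W_\theta$ has a neighborhood whose images shrink in diameter to zero. If $W_\theta$ is closed, finitely many such neighborhoods cover it, and $a(\theta+n\omega)\to0$. Poincar\'e recurrence, applied to the sets $\{a>1/k\}$, gives $a(\theta)=0$ for almost every such $\theta$.
\end{proof}

The next lemma shows that any sequence of returns, however sparse, probes every direction of the torus. Let $t_n\to\infty$ and $t_n\omega\to0$ in $\T^q$. Write $\sigma_n=t_n\omega-k_n\to0$ in $\R^q$, with $k_n\in\mathbb Z^q$. Let $S$ consist of the vectors $\sigma_n$ and, in continuous time, also of the vectors $\omega/n$.

\begin{lemma}\label{lem:shift}
Let $I\subset\T^q$ be an open ball of radius less than $1/4$, and let $h\in L^\infty(I)$. Suppose that, for all but finitely many $\sigma\in S$, we have $h(\theta+\sigma)=h(\theta)$ for a.e.\ $\theta\in I\cap(I-\sigma)$. Then $h$ is a.e.\ constant.
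\end{lemma}

\begin{proof}
We first show that $S$ spans $\R^q$ after any finite set is removed. In discrete time, the integer vectors $(t_n,k_n)$, $n\ge n_1$, span a rational subspace of $\R^{q+1}$. It contains $(1,\omega)=\lim(t_n,k_n)/t_n$, so by (C1) it is the whole space. Applying the surjection $(t,k)\mapsto t\omega-k$ proves the claim. In continuous time, the $k_n$, $n\ge n_1$, span a rational subspace containing $\omega$, hence all of $\R^q$. Each $k_n$ is a combination of $\omega$ and $\sigma_n$, and the claim follows again.

Identify $I$ with a Euclidean ball. A mollification of $h$ satisfies the same identities on a slightly smaller concentric ball, so it suffices to treat continuous $h$. Fix $\theta,\theta'\in I$. Choose a basis $v_1,\dots,v_q$ from $S$ for which the identities hold and $\delta=\sum|v_i|$ is less than the distance from $[\theta,\theta']$ to $\partial I$. Write $\theta'-\theta=\sum c_iv_i$. As $u$ goes from $0$ to $1$, the point $\theta+\sum\lfloor uc_i\rfloor v_i$ moves by steps $\pm v_i$, where simultaneous steps are made one at a time. It stays within $\delta$ of the segment and ends within $\delta$ of $\theta'$. The value of $h$ is unchanged at each step. Letting $\delta\to0$ gives $h(\theta)=h(\theta')$.
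\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $K$ is regular, equicontinuity gives $\sep(z,t_n)\to0$ for every return sequence of every $z\in K$. Now let $K$ be an SNCA. Lemma \ref{lem:basin} gives $0<\rho\le\diam K$.

Suppose that (a) fails. After passing to a subsequence, $\Delta(t_n)\le\eps$ for all $n$, where $0<\eps<\rho$. We show that the attracting points are then cut off from the rest of $K$ by a gap, and that such a gap is impossible.

\emph{Step 1: attracted points lie near $\Phi$.} Translation is continuous for convergence in measure. Passing to a further subsequence, we may assume that $\Phi(\theta+\sigma_n)\to\Phi(\theta)$ in the Hausdorff metric for a.e.\ $\theta$. For a.e.\ $\theta$ and every $x\in W_\theta$, the distance from $f^{t_n}_\theta(x)$ to $\Phi(\theta+\sigma_n)$ tends to zero. Since $\|f_\theta^{t_n}(x)-x\|\le\eps$, we obtain $\dist(x,\Phi(\theta))\le\eps$.

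\emph{Step 2: there is a gap.} The set $\{\theta:\rho(\theta)>\eps\}$ has positive measure. For a.e.\ $\theta$ in it, Step 1 and the definition of $\rho(\theta)$ give
\[
W_\theta=\{x\in K_\theta:\dist(x,\Phi(\theta))\le\eps\}.
\]
This set is closed, so it equals $\Phi(\theta)$ by Lemma \ref{lem:basin}. Thus, on a set of phases of positive measure,
\begin{equation}\label{gap}
K_\theta\setminus\Phi(\theta)\neq\emptyset,\qquad \dist\big(\Phi(\theta),K_\theta\setminus\Phi(\theta)\big)>\eps .
\end{equation}

\emph{Step 3: no mass crosses a gap.} Let $Y$ be the compact projection of $K$ to $E$, and fix a countable base of $Y$. Call $(I,U,U')$ a \emph{split} if
\begin{itemize}
\item $I\subset\T^q$ is an open ball with rational center and rational radius less than $1/4$;
\item $U$ and $U'$ are finite unions of basic sets, and $\dist(U,U')>\eps$;
\item $K_\theta\subset U\cup U'$ for all $\theta\in I$.
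\end{itemize}
There are countably many splits. Fix one, and suppose that $\Delta(t)\le\eps$ and $\theta,\theta+t\omega\in I$. Then $f^t_\theta$ maps $K_\theta\cap U$ into $U$ and $K_\theta\cap U'$ into $U'$. By \eqref{equiv}, $\mu_{\theta+t\omega}(U)=\mu_\theta(U)$ for almost all such $\theta$. This applies to every $t_n$. In continuous time it also applies to $t=1/n$ for large $n$. By Lemma \ref{lem:shift}, $\mu_\theta(U)$ is constant on $I$ outside a null set.

\emph{Step 4: contradiction.} Choose $\theta_0$ satisfying \eqref{gap} and lying outside the null sets of all splits. By compactness of $K$ there is a split with
\[
\theta_0\in I,\qquad \Phi(\theta_0)\subset U,\qquad K_{\theta_0}\setminus\Phi(\theta_0)\subset U'.
\]
Since $\mu_{\theta_0}(U)=1$, Step 3 gives $\mu(I\times U')=0$. But $I\times U'$ is open in $\T^q\times Y$ and meets $K$, the support of $\mu$. This proves (a).

If the limit set of $z$ contains $K$, then
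\begin{equation}\label{sepbound}
\sep(z,t)\ge\max_{y\in K}d(F^ty,y)\ge\Delta(t).
\end{equation}
A dense trajectory in $K$ has limit set $K$, because $F^tK=K$. So it has return sequences, and each of them satisfies $t_n\omega\to0$. This gives (b). The middle term of \eqref{sepbound} is continuous in $t$. It is positive for $t\ge1$, since $t\omega\neq0$ in $\T^q$. By (a) it cannot tend to zero along a sequence $t_n\to\infty$. This gives (c).

For sharpness, take $q=1$ and $f_\theta(x)=c|\cos\pi\theta|\tanh x$ with $c>2$. Keller \cite{Keller} proved that there is an a.e.\ positive invariant graph $\varphi$ with negative exponent, which for a.e.\ $\theta$ attracts every $x>0$. Let $\mu$ be the measure on this graph. The set $K$ contains $(1/2+\omega,0)$, hence the whole zero line, so it is an SNCA by Lemma \ref{lem:regular}. Here $W_\theta=K_\theta\setminus\{0\}$ a.e., and $\rho=\operatorname{ess\,sup}\varphi$. Since $K\subset\T^1\times[0,\rho]$, we have $\Delta(t)\le\rho$ for all $t$. Therefore $\eps^-(z)=\eps^+(z)=\rho$.
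\end{proof}

When $E=\R^p$, Lemma \ref{lem:stable} shows that (c) applies to a set of initial conditions of positive Lebesgue measure.

\section{The Unpredictability Constant and Independent Returns}\label{s3}

In this section time is discrete. We begin with an arbitrary continuous map $F$ of a compact metric space $K$, and an ergodic measure $\mu$ of full support.

Let $\kappa:K\to Z$ be the measurable Kronecker factor. Thus $Z$ is a compact metric abelian group, $\kappa_*\mu$ is its Haar measure, and $\kappa\circ F=\kappa+\alpha$ a.e. For a Borel set $A\subset K$, let $e_A(\zeta)$ be the conditional probability of $A$ given $\kappa=\zeta$. The function
\[
c_{A,B}(u)=\int_Z e_A(\zeta)\,e_B(\zeta+u)\,d\zeta
\]
is continuous on $Z$. By the Koopman--von Neumann theorem (see \cite{Furst}),
\begin{equation}\label{kvn}
\mu(A\cap F^{-t}B)-c_{A,B}(t\alpha)\to0\quad\text{as $t\to\infty$ outside a set of density zero.}
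\end{equation}
Let $\tilde\mu$ be the image of $\mu$ under $z\mapsto(\kappa z,z)$. It is ergodic for the continuous map $\tilde F(\zeta,y)=(\zeta+\alpha,Fy)$. Denote its support by $L$, and put
\[
L_\zeta=\{y:(\zeta,y)\in L\},\qquad D=\max_\zeta\diam L_\zeta .
\]
Almost every $z$ is \emph{typical}, meaning that $(\kappa z,z)$ lies in $L$ and is generic for $\tilde\mu$. Its orbit under $\tilde F$ is then dense in $L$.

\begin{theorem}\label{second}
\begin{itemize}
\item[(a)] $\eps^+(z)=D$ for $\mu$-a.e.\ $z$. For an SNCA with $m=1$, one has $D=\max_\theta\diam K_\theta$.
\item[(b)] Let $U_1,\dots,U_k\subset K$ be open sets such that $H=\{\zeta:L_\zeta\text{ meets every }U_j\}$ has positive measure. Then a.e.\ $z$ has a return sequence $t_1<t_2<\cdots$ with the following property. For every finite word $w_1\cdots w_n$ in $\{1,\dots,k\}$, the times $s$ with
\[
F^{s+t_i}z\in U_{w_i}\qquad(1\le i\le n)
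\]
have positive density.
\item[(c)] If $K$ is an SNCA and $0<\eps<\rho$, then (b) applies to two sets with $\dist(U_1,U_2)>\eps$.
\end{itemize}
\end{theorem}

The use of translates to produce independence goes back to Talagrand \cite{Tal} and to Fuhrmann, Glasner, J\"ager and Oertel \cite{FGJO}. The following lemma lets us take the independent times among the returns of a given point.

\begin{lemma}\label{lem:return}
Let $(A_i,B_i)$ be finitely many pairs of Borel sets. Suppose that $0$ is in the closure of $O=\{u:\min_i c_{A_i,B_i}(u)>0\}$. Then, for a.e.\ $z$ and every neighborhood $V$ of $z$, there are infinitely many $t$ such that $F^tz\in V$ and $\mu(A_i\cap F^{-t}B_i)>0$ for all $i$.
\end{lemma}

\begin{proof}
It suffices to treat $V$ in a countable base. Let $\mathcal N$ be the set of $\zeta$ with $e_V(\zeta)>0$ and $\int_Oe_V(\zeta+u)\,du=0$. The continuous non-negative function $u\mapsto\int_{\mathcal N}e_V(\zeta+u)\,d\zeta$ has zero integral over the open set $O$. So it vanishes on $O$, and hence at $0$. Thus $\mathcal N$ is null, and $\tilde\mu((\kappa z+O)\times V)>0$ for a.e.\ $z\in V$.

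For such a $z$, the same holds with $O$ replaced by $O_\eta=\{\min_ic_{A_i,B_i}>\eta\}$ for some $\eta>0$. If $z$ is typical, the times with $t\alpha\in O_\eta$ and $F^tz\in V$ have positive lower density. Now apply \eqref{kvn}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
(a) For typical $z$ we have $\sep(z,t)=\max_{y\in K}d(F^ty,y)$. Choose $y,y'\in L_{\zeta_0}$ at distance $D$, and let $U,U'$ be the balls of radius $1/n$ about them. Given an open neighborhood $P$ of $0$, choose an open $Q\ni\zeta_0$ with $Q-Q\subset P$. Then
\[
\int_Pc_{U,U'}(u)\,du\ge\tilde\mu(Q\times U)\,\tilde\mu(Q\times U')>0 .
\]
So Lemma \ref{lem:return} applies. For a.e.\ $z$ it gives a return sequence with $\sep(z,t_n)\ge D-2/n$. Hence $\eps^+(z)\ge D$.

Conversely, let $\{t_n\}$ be a return sequence of a typical $z$. Choose $(\zeta_n,y_n)\in L$ with $d(F^{t_n}y_n,y_n)=\sep(z,t_n)$. Along a subsequence,
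\[
t_n\alpha\to u,\qquad(\zeta_n,y_n)\to(\zeta,y),\qquad F^{t_n}y_n\to y'.
\]
Then $(\kappa z+u,z)$ and $(\zeta+u,y')$ lie in $L$. Translation of the first coordinate by $u$ commutes with $\tilde F$, and it sends the point $(\kappa z,z)$, whose orbit is dense in $L$, into $L$. So it maps $L$ into $L$. Therefore $y,y'\in L_{\zeta+u}$ and $d(y,y')\le D$. Hence $\eps^+(z)\le D$.

For an SNCA with $m=1$, projection to $\T^q$ is a measure isomorphism. Then $Z=\T^q$ and $L_\theta=\{\theta\}\times K_\theta$.

(b) Call $t_1<\dots<t_n$ \emph{admissible} if
\[
C_w=\kappa^{-1}H\cap\bigcap_{i\le n}F^{-t_i}U_{w_i}
\]
has positive measure for every word $w$ of length $n$. The empty sequence is admissible. For an admissible sequence, the function $b_w(u)=\int e_{C_w}(\zeta)1_H(\zeta+u)\,d\zeta$ is continuous, and $b_w(0)=\mu(C_w)>0$.

Suppose that $c_{C_w,U_j}$ vanishes on an open set $P$. Then $\tilde\mu((\zeta+P)\times U_j)=0$ for a.e.\ $\zeta$ with $e_{C_w}(\zeta)>0$. For these $\zeta$ the set $\zeta+P$ misses $H$, so $b_w=0$ on $P$. It follows that the open set $\{c_{C_w,U_j}>0\}$ is dense in the neighborhood $\{b_w>0\}$ of $0$. The intersection of these finitely many open sets therefore has $0$ in its closure.

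Apply Lemma \ref{lem:return} to the pairs $(C_w,U_j)$. There are only countably many admissible sequences. So, for a.e.\ $z$, each of them has an admissible extension by some $t_{n+1}$ with $d(F^{t_{n+1}}z,z)<1/(n+1)$. Induction produces the return sequence. Birkhoff's theorem, applied to the countably many sets $C_w$, gives the positive densities.

(c) The functions $e^{2\pi i\theta_j}$ are eigenfunctions, so they are constant multiples of characters of $Z$. Hence there is a continuous measure-preserving map $\chi:Z\to\T^q$ with $L_\zeta\subset\{\chi(\zeta)\}\times K_{\chi(\zeta)}$. For a.e.\ $\zeta$, the set $L_\zeta$ contains a point of $\{\chi(\zeta)\}\times\Phi(\chi(\zeta))$.

An ergodic measure $\nu\ne\mu$ on $K$ lifts to an invariant measure on $L$, and this lift projects to Haar measure on $Z$. So almost every $L_\zeta$ also contains a $\nu$-generic point, whose fibre coordinate lies outside $W_{\chi(\zeta)}$. Thus $\diam L_\zeta\ge\rho(\chi(\zeta))$ a.e., and this exceeds $\eps$ on a set of positive measure. A countable base of $K$ now provides $U_1$ and $U_2$.
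\end{proof}

\section{A Discrete-time SNCA on Which All Orbits Are Unpredictable}\label{s4}

Let $R_\theta$ be the rotation of $\R^2$ by the angle $2\pi\theta$. The planar system of \cite{GOPY} is
\begin{equation}\label{gopy}
F(\theta,v)=\Big(\theta+\omega,\ \frac{\tau A(\theta)v}{1+|v|^2}\Big),\qquad
A(\theta)=\begin{pmatrix}1&0\\0&\gamma\end{pmatrix}R_{-\theta}.
\end{equation}
In paper \cite{AFT} one orbit was tested, with $\tau=2$, $\gamma=1/2$ and the golden mean frequency. The reduction of \eqref{gopy} to a matrix cocycle, and the idea that winding obstructs uniform rigidity, are from \cite{GJK}. We add the exact constant, valid for all orbits and all returns.

\begin{theorem}\label{third}
Let $\omega$ be irrational, $0<\gamma<1$ and $1/\gamma\le\tau\le2$. Then \eqref{gopy} has a minimal SNCA $K$, homeomorphic to a two-torus, and every orbit with $v\neq0$ is asymptotic to an orbit in $K$. Put $r_{\max}=\max_K|v|$. For every $z\in K$,
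\[
\eps^-(z)=\eps^+(z)=2r_{\max},\qquad\text{where}\qquad \frac{\tau(1+\gamma)}2-1\le r_{\max}^2\le\frac{\tau^2}4 .
\]
For $\tau=2$ and $\gamma=1/2$, the constant lies in $[\sqrt2,2]$.
\end{theorem}

\begin{proof}
\emph{The torus.} Write $v=re$ with $|e|=1$. The pair $(\theta,e)$ evolves under the homeomorphism $G(\theta,e)=(\theta+\omega,A(\theta)e/|A(\theta)e|)$. The radius evolves by
\[
r\mapsto \frac{b\,r}{1+r^2},\qquad b=\tau|A(\theta)e|\in[1,2].
\]
These radial maps increase on $[0,1]$ and take values in $[0,\tau/2]\subset[0,1]$.

If $b=1$, then $R_{-\theta}e$ and $A(\theta)e$ are vertical. If this happened at three consecutive steps, both $R_{-\theta-\omega}$ and $R_{-\theta-2\omega}$ would preserve the vertical line, forcing $2\omega\in\mathbb Z$. By compactness, the product of three consecutive values of $b$ is at least a constant greater than $1$. So the third iterate maps $[\delta,1]$ into itself for all small $\delta>0$.

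In the coordinate $\log r$, a radial map has derivative $(1-r^2)/(1+r^2)$. The third iterate is thus a uniform contraction on $[\log\delta,0]$. The contraction principle gives a unique continuous $F^3$-invariant graph $r=r(\theta,e)\in(0,1]$, which attracts every orbit with $r>0$. By uniqueness it is $F$-invariant and $r(\theta,-e)=r(\theta,e)$. Let $K$ be this graph.

\emph{Minimality.} Avila and Krikorian \cite[Theorem 1.6]{AK} proved that a monotonic $SL(2,\R)$ cocycle of class $C^{1+\epsilon}$ over an ergodic torus translation has a minimal projective action. Monotonic means that the argument of the image of every non-zero vector has positive derivative along some fixed direction in the base. The cocycle $\gamma^{-1/2}A$ has this property as $\theta$ decreases. Hence a minimal set of $G$ and its image under $e\mapsto-e$ cover $\T^1\times S^1$. These closed sets are equal or disjoint, so by connectedness they are equal. Thus $G$, and with it $K$, is minimal.

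\emph{Exponents.} The Lyapunov exponents of $A$ satisfy $\lambda_1+\lambda_2=\log\gamma$, and Herman's inequality \cite{Herman} states that $\lambda_1\ge\log((1+\gamma)/2)$. So $\lambda_1>\lambda_2$. Let $\mu$ be an ergodic measure on $K$ for which $e$ lies a.e.\ in the Oseledets direction of $\lambda_1$. In the coordinates $(e,\log r)$ the fibre derivative is triangular, with diagonal entries
\[
\frac{\gamma}{|A(\theta)e|^2}\qquad\text{and}\qquad\frac{1-r^2}{1+r^2}.
\]
The logarithm of the first has mean $\lambda_2-\lambda_1<0$, and the second is uniformly less than $1$. So (C3) holds. The support of $\mu$ is $K$, whose fibres are circles, so $K$ is an SNCA. Invariance of $\mu$ in the radial equation gives $\int\log(1+r^2)\,d\mu=\log\tau+\lambda_1$. This yields the lower bound on $r_{\max}$.

\emph{The constant.} Clearly $\eps^+(z)\le2r_{\max}$. Let $r(\theta_0,e_0)=r_{\max}$, and let $I$ be a short arc about $\theta_0$. Put $A_t(\theta)=A(\theta+(t-1)\omega)\cdots A(\theta)$. The argument of $A_t(\theta)e_0$ decreases in $\theta$. Denote its total decrease over an arc $J$ by $V_t(J)$, so that $V_t(\T^1)=2\pi t$.

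A lift $\beta$ of an orientation-preserving circle homeomorphism satisfies $|\beta(\psi+c)-\beta(\psi)-c|\le2\pi$. So the decrease for a product of two paths of matrices is the sum of their decreases, up to an error of $4\pi$. Applying this to both sides of $A_k(\theta+t\omega)A_t(\theta)=A_t(\theta+k\omega)A_k(\theta)$ gives
\[
V_t(I+k\omega)\le V_t(I)+2\pi k+8\pi .
\]
Finitely many arcs $I+k\omega$, $k\ge0$, cover the circle. Hence $V_t(I)\to\infty$.

For every large $t$ there is therefore $\theta\in I$ at which $A_t(\theta)e_0$ has direction $-e_0$. Consequently
\[
\Delta(t)\ge r(\theta,e_0)+r(\theta+t\omega,-e_0).
\]
Since $I$ is arbitrarily short, $\Delta(t_n)\to2r_{\max}$ whenever $t_n\to\infty$ and $t_n\omega\to0$. All orbits in $K$ are dense, so \eqref{sepbound} gives $\eps^-(z)\ge2r_{\max}$ for every $z\in K$.
\end{proof}

\section{Discussion}\label{s5}

We first compare the results with the closest rigorous work. A transitive system that is not sensitive is uniformly rigid \cite{GW,GJK}, and the converse is false \cite{GM}. Theorem \ref{main} thus gives a strictly stronger property of the attractor than the sensitivity proved in \cite{GJK}, and gives it for every SNCA. The argument in \cite{GJK} against uniform rigidity of forced circle maps uses a non-trivial homotopy class. Our proof needs no such topological input.

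Theorem \ref{second}(c) implies that SNCAs are not tame. For invertible systems, non-tameness alone can also be deduced from Lemma \ref{lem:regular} and the results of Hoffmann and Krupi\'nski \cite{HK}, by which the support of an ergodic measure of a tame system is minimal and uniquely ergodic. For minimal systems, independence within fibres of the maximal equicontinuous factor was obtained in \cite{FGJO,LXZ}. Theorem \ref{second} does not require minimality, places the independent times among the returns of the observed trajectory, and bounds the separation from below. Related sensitivity constants were compared with one another in \cite{KR}.

Next, consider the sequential test, carried out exactly and with the phase measured on the torus. On an SNCA, with a threshold below the number $\eps_0$ of Theorem \ref{main}(c), the search for $s_n$ succeeds for almost every initial point, however the returns are chosen. On a regular attractor it fails for all large $n$, whatever the threshold. The infinite test therefore characterizes strangeness under (C1)--(C3). We give no bound on the waiting times, so a finite run is not a proof.

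The choice of metric matters. In \cite{AFT} the threshold $5.5$ is reported for \eqref{gopy}, although the planar coordinates of two points of the attractor differ by at most $2$. After a close return, this threshold can be exceeded only by treating the angle in $[0,2\pi)$ as a real number and counting its jump at $2\pi$. A pure rotation has the same jumps. Theorem \ref{third} confirms the conclusion of \cite{AFT} for this system and supplies the correct constant. The differential equation in \cite{AFT} is periodically forced, so it is outside (C1), and we make no claim about it. Under periodic forcing, the proof of Lemma \ref{lem:stable} shows that a measure with negative fibre exponents lives on a periodic orbit.

Finally, two natural strengthenings are false. Negative exponents cannot be replaced by non-positive ones. The product of an irrational rotation with the Feigenbaum attractor has zero exponents and Cantor fibres, but is equicontinuous. Nor can Li--Yorke chaos be added to the conclusion. In the example ending Section \ref{s2}, take two positive orbits over the same phase. By strict concavity of $\tanh$, the ratio of the smaller to the larger increases to $1$ unless both tend to $0$. In either case the orbits are asymptotic. Points over different phases are never proximal, so a scrambled subset of $K$ has at most two points.

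\section{Conclusion}\label{s6}

The support of an ergodic measure with negative fibre exponents, in a quasiperiodically forced system, is of one of two kinds. Either it is a finite covering of the forcing torus and has no unpredictable point, or almost every trajectory on it is unpredictable along every sequence of returns. In the second case the asymptotic separation is at least $\rho$, and this bound can be attained. Poincar\'e chaos, suggested by two computations in \cite{AFT}, thus holds in a stronger form for all SNCAs in the sense of Definition \ref{def:snca}.

\end{document}
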